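\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pk}{\mathcal{P}^{k}(\C^n)}

\begin{document}

\title[Solution of a Loewner chain equation by majorants]{Solution of a Loewner Chain Equation by the Method of Majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voda's theorem on the existence and uniqueness of polynomially bounded solutions of the Loewner chain equation on the unit ball of $\C^n$, for generators with an arbitrary linear part $A$ satisfying $m(A)>0$. The solution is obtained by summing its Taylor series. A single induction gives convergence near the origin, whether or not there are resonances.
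\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The Loewner chain equation on the unit ball $B^n\subset\C^n$ was first studied for generators whose linear part is the identity (see \cite{Pf}, \cite{GHK}). For a linear operator $A$ on $\C^n$ put
\[
m=m(A)=\min_{\|z\|=1}\Re\langle Az,z\rangle,\qquad
k_+(A)=\max\{\Re\lambda:\lambda\in\sigma(A)\}.
\]
Graham, Hamada, Kohr and Kohr \cite{GHKK} solved the equation for linear parts $A$ with $m>0$ and $k_+(A)<2m$. Voda \cite[Theorem 2.11]{V}, building on Poreda \cite{Po}, removed the second condition and parametrized all polynomially bounded solutions. Independently, Arosio \cite{A1} proved existence for diagonal $A$ by discretizing time and conjugating to triangular automorphisms, and he later extended this to general $A$ and to complete hyperbolic domains \cite{A2}. (For time-dependent linear parts see \cite{H}. The existence theorems of \cite{ABW} and \cite{GP} allow more general generators and domains, and do not address polynomial bounds.)

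In \cite{V}, \cite{A1} and \cite{A2} the equation is first solved to a finite order, and the true solution is then obtained as a limit along the flow as $t\to\infty$. We prove Voda's theorem without this limit, by showing that the formal solution already converges. This dispenses with the remainder computation and the integral estimate that control the limit, with the representation of an arbitrary solution as such a limit, and with the identification of its coefficients (\cite[Proposition 2.1, Lemmas 2.3 and 2.4, Theorem 2.8]{V}). No normal forms are needed.

From now on $m>0$, $n_0$ is the integer part of $k_+(A)/m$, and $h:B^n\times[0,\infty)\to\C^n$ is an \emph{infinitesimal generator} with linear part $A$. That is, $h$ is holomorphic in $z$ and measurable in $t$, $h(0,t)=0$, $Dh(0,t)=A$, and $\Re\langle h(z,t),z\rangle>0$ for $z\ne0$. The Loewner chain equation is
\begin{equation}\label{pde}
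\frac{\partial f}{\partial t}(z,t)=Df(z,t)h(z,t),\qquad\text{a.e. }t\ge0,\ z\in B^n.
\end{equation}

\begin{defn}
A family of univalent holomorphic maps $f(\cdot,t):B^n\to\C^n$, $t\ge0$, is a \emph{Loewner chain} if, whenever $s\le t$, the map $f(\cdot,s)$ is the composition of $f(\cdot,t)$ with a holomorphic self-map of $B^n$ fixing $0$.
\end{defn}

We take two standard facts from \cite[Lemma 1.2 and Theorem 2.1]{GHKK}; both hold for every $A$ with $m>0$. First, $h$ is bounded on $rB^n\times[0,\infty)$ for each $r<1$. Second, the problem
\[
\frac{\partial v}{\partial t}=-h(v,t)\quad\text{a.e. }t\ge s,\qquad v(z,s,s)=z,
\]
has a unique solution $v(z,s,t)$, which is Lipschitz in $t$. Each $v(\cdot,s,t)$ is a univalent holomorphic self-map of $B^n$ fixing $0$, and
\begin{equation}\label{flow}
\|v(z,s,t)\|\le\|z\|,\qquad
\|v(z,s,t)\|\le e^{-m(t-s)}\frac{\|z\|}{(1-\|z\|)^2}.
\end{equation}

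As in \cite{V}, solutions of \eqref{pde} are holomorphic in $z$, locally absolutely continuous in $t$ locally uniformly in $z$, and normalized by $f(0,t)=0$, $Df(0,t)=e^{tA}$. Let $\Pk$ be the space of homogeneous polynomial maps $\C^n\to\C^n$ of degree $k$, with norm $\|Q\|=\max_{\|z\|\le1}\|Q(z)\|$. We write
\[
f(z,t)=e^{tA}g(z,t),\quad g(z,t)=\sum_{k\ge1}F_k(z,t),\quad h(z,t)=Az+\sum_{k\ge2}H_k(z,t),
\]
where $F_1(z,t)=z$, and $F_k(t)=F_k(\cdot,t)$ and $H_k(t)=H_k(\cdot,t)$ lie in $\Pk$. Equation \eqref{pde} reads $\partial g/\partial t=Dg\,h-Ag$, and its part of degree $k\ge2$ is
\begin{equation}\label{ode}
F_k'(t)=B_kF_k(t)+N_k(t),\qquad\text{a.e. }t\ge0,
\end{equation}
where
\[
(B_kQ)(z)=DQ(z)Az-AQ(z),\qquad
N_k(z,t)=\sum_{j=1}^{k-1}DF_j(z,t)H_{k-j+1}(z,t).
\]
Solutions of \eqref{ode} are understood to be locally absolutely continuous. We denote by $P_k^{+}$ and $P_k^{\le}$ the spectral projections of $B_k$ for the eigenvalues with positive and with nonpositive real part.

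\begin{defn}
A function of $t\ge0$ is \emph{polynomially bounded} if its norm is at most a polynomial in $t$. A solution $f=e^{tA}g$ is \emph{polynomially bounded} (\emph{bounded}) if, for each $r<1$, the function $\sup_{\|z\|\le r}\|g(z,t)\|$ is polynomially bounded (bounded).
\end{defn}

\begin{defn}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. A \emph{real resonance} is a relation $\Re\lambda_j=\sum_i\alpha_i\Re\lambda_i$ with integers $\alpha_i\ge0$ and $|\alpha|=\sum_i\alpha_i\ge2$.
\end{defn}

The absence of real resonances is the condition that \cite{V} expresses by calling $A+\bar A$ nonresonant (see Remark \ref{sharp}).

Lemmas \ref{termwise} and \ref{formal} are routine: they pass from \eqref{pde} to \eqref{ode}, and solve \eqref{ode} by the Green's function formula used in \cite{V} (cf.\ \cite[Chapter II]{DK}). The main step is Lemma \ref{majorant}. It adapts the classical majorant proof of Poincar\'e's linearization theorem, in which inverting $B_k$ gains a factor $1/k$ that pays for the derivative in $N_k$ (see \cite[\S5]{IY}; for non-autonomous theorems of Poincar\'e type see \cite{WL}). Theorem \ref{main} then follows by two known devices: the flow extends a local solution to the whole ball, as in \cite{A1} and \cite{A2}, and it transports univalence from a small neighborhood of the origin, as in \cite{GHKK}, \cite{V} and \cite{A2}.

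\section{Power series solution of the Loewner chain equation}

Let $Q\in\Pk$. Cauchy's estimate on discs of radius $1/k$ bounds $\|DQ\|$ on the unit ball by $k(1+1/k)^k\|Q\|$, so
\begin{equation}\label{deriv}
\|DQ(z)\|\le3k\|Q\|\,\|z\|^{k-1}.
\end{equation}
Differentiation in $u$ shows that $(e^{-uB_k}Q)(z)=e^{uA}Q(e^{-uA}z)$ and that $\|e^{-uA}z\|\le e^{-mu}\|z\|$ for $u\ge0$. Hence
\begin{equation}\label{decay}
\|e^{-uB_k}\|\le\|e^{uA}\|e^{-kmu},\qquad u\ge0.
\end{equation}
If $k>n_0$, then $km>k_+(A)$ and the right side tends to $0$, so $P_k^{\le}=0$. Finally, the eigenvalues of $B_k$ are the numbers $\sum_i\alpha_i\lambda_i-\lambda_j$ with $|\alpha|=k$ \cite[pp.~182--183]{Ar}. Thus $A$ has no real resonances exactly when no $B_k$, $k\ge2$, has an eigenvalue on the imaginary axis.

\begin{lem}\label{termwise}
Let $0<\rho\le1$. Suppose that $g=\sum F_k$ is holomorphic in $z\in\rho B^n$ and bounded on compact subsets of $\rho B^n\times[0,\infty)$. Then $f=e^{tA}g$ solves \eqref{pde} on $\rho B^n$ if and only if the $F_k$ solve \eqref{ode}. In that case $f$ is locally Lipschitz in $(z,t)$, and the exceptional null set in \eqref{pde} can be chosen independent of $z$.
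\end{lem}

\begin{proof}
If $f$ is a solution, compare Taylor coefficients in the identity
\[
g(z,t)=g(z,0)+\int_0^t(Dg\,h-Ag)(z,s)\,ds,
\]
whose integrand is locally bounded. Conversely, assume \eqref{ode} and fix $r<\rho$. On a bounded time interval Cauchy's estimates give $\|F_k(t)\|,\|H_k(t)\|\le Cr^{-k}$, so $\|F_k'(t)\|\le C'k^2r^{-k}$ a.e.\ by \eqref{ode} and \eqref{deriv}. Therefore $g$ is locally Lipschitz for $\|z\|<r$, and its series can be differentiated term by term at every $t$ at which all the equations \eqref{ode} hold.
\end{proof}

\begin{lem}\label{formal}
Let $Q_k\in P_k^{\le}(\Pk)$ for $k\ge2$; in particular $Q_k=0$ for $k>n_0$. The system \eqref{ode} has exactly one solution $(F_k)$ in which every $F_k$ is polynomially bounded and $P_k^{\le}F_k(0)=Q_k$. It satisfies
\begin{equation}\label{green}
F_k(t)=e^{tB_k}Q_k+\int_0^te^{uB_k}P_k^{\le}N_k(t-u)\,du-\int_0^\infty e^{-uB_k}P_k^{+}N_k(t+u)\,du.
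\end{equation}
If $A$ has no real resonances, every $F_k$ is bounded.
\end{lem}

\begin{proof}
Suppose that $F_1,\dots,F_{k-1}$ have been found. They determine $N_k$, which is measurable and polynomially bounded because each $H_j$ is measurable and bounded. By the Jordan form, as $u\to\infty$ the operator $e^{uB_k}P_k^{\le}$ grows at most polynomially and $e^{-uB_k}P_k^+$ decays exponentially. So \eqref{green} defines a polynomially bounded function with $P_k^{\le}F_k(0)=Q_k$, and it solves \eqref{ode} by variation of constants. The difference $y$ of two such solutions satisfies $y(0)=P_k^+y(0)=e^{-tB_k}P_k^+y(t)\to0$, so $y=0$. If there are no real resonances, then $N_k$ is bounded by induction and $e^{uB_k}P_k^{\le}$ also decays exponentially, so $F_k$ is bounded.
\end{proof}

\begin{lem}\label{majorant}
For the solution in Lemma \ref{formal} there are a number $R>2$ and a polynomial $w$, constant if $A$ has no real resonances, such that
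\begin{equation}\label{bound}
\|F_k(t)\|\le R^kw(t),\qquad k\ge1,\ t\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be a bound for $h$ on $\frac12B^n\times[0,\infty)$, so that $\|H_k(t)\|\le2^kM$. Put $R=2+24M/m$, and fix an integer $K>n_0$ with $Km/2\ge\|A\|+1$. The finitely many $F_k$ with $k<K$ have a common bound of the form
\[
w(t)=c\,(1+d+t)^d,
\]
where $d\ge0$ is an integer and $d=0$ if there are no real resonances. Since $w'\le w$, we have $w(t+u)\le e^uw(t)$ for $t,u\ge0$.

Inequality \eqref{bound} holds for $k<K$. Let $k\ge K$ and assume it for all smaller indices. By \eqref{deriv},
\[
\|N_k(t)\|\le\sum_{j=1}^{k-1}3jR^jw(t)\,2^{k-j+1}M
\le6MkR^kw(t)\sum_{i\ge1}\Bigl(\frac2R\Bigr)^i=\frac{km}2R^kw(t).
\]
As $P_k^{\le}=0$, only the last term of \eqref{green} is present. By \eqref{decay} and the choice of $K$,
\[
\|F_k(t)\|\le\frac{km}2R^kw(t)\int_0^\infty e^{(\|A\|+1-km)u}\,du\le R^kw(t).\qedhere
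\]
\end{proof}

\begin{thm}[Voda]\label{main}
For every choice of $Q_k\in P_k^{\le}(\Pk)$, $2\le k\le n_0$, equation \eqref{pde} has exactly one polynomially bounded solution $f$ with $P_k^{\le}F_k(0)=Q_k$ for $2\le k\le n_0$. This solution is a Loewner chain. If $A$ has no real resonances, it is bounded.
\end{thm}

\begin{proof}
The coefficients of such a solution satisfy \eqref{ode} by Lemma \ref{termwise}, and they are polynomially bounded by Cauchy's estimates. So they are the $F_k$ of Lemma \ref{formal}, which proves uniqueness.

For existence take these $F_k$ and put $\rho=1/(2R)$. By \eqref{bound} and \eqref{deriv}, the series $g=\sum F_k$ converges on $\rho B^n$, and for some constant $C$
\begin{equation}\label{local}
\|g(z,t)\|\le w(t),\qquad\|Dg(z,t)-I\|\le Cw(t)\|z\|,\qquad\|z\|<\rho.
\end{equation}
By Lemma \ref{termwise}, $f=e^{tA}g$ solves \eqref{pde} on $\rho B^n$. This ball is invariant under $v$, so for $\|z\|<\rho$ the function $t\mapsto f(v(z,s,t),t)$ is locally Lipschitz, with derivative $\partial f/\partial t-Df\,h=0$ a.e. Hence
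\begin{equation}\label{chain}
f(z,s)=f(v(z,s,t),t),\qquad0\le s\le t,
\end{equation}
for $\|z\|<\rho$.

Given $r\in(0,1)$, define $T>0$ by $e^{-mT}=\rho(1-r)^2$. By \eqref{flow}, $v(\cdot,s,s+T)$ maps $rB^n$ into $\rho B^n$ for every $s$. So the right side of \eqref{chain}, with $t=s+T$, is holomorphic on $rB^n$. The homogeneous expansion of $f(\cdot,s)$ therefore converges to it on $rB^n$, and \eqref{local} gives
\begin{equation}\label{global}
\|g(z,s)\|=\bigl\|e^{TA}g(v(z,s,s+T),s+T)\bigr\|\le\|e^{TA}\|\,w(s+T),\qquad\|z\|<r.
\end{equation}
Since $r$ is arbitrary and $T$ does not depend on $s$, the map $f$ is defined on $B^n\times[0,\infty)$ and is polynomially bounded. It is bounded if $w$ is constant. It solves \eqref{pde} on $B^n$ by Lemma \ref{termwise}, and \eqref{chain} holds on $B^n$ by the identity theorem.

It remains to prove univalence. Suppose $f(z_1,s)=f(z_2,s)$ and let $\zeta_i=v(z_i,s,t)$. Then $g(\zeta_1,t)=g(\zeta_2,t)$ by \eqref{chain}. By \eqref{flow} the points $\zeta_i$ tend to $0$ exponentially as $t\to\infty$, while $w$ is a polynomial. So for large $t$, \eqref{local} gives $\|Dg(\cdot,t)-I\|\le\frac12$ on the segment joining them, whence $\|\zeta_1-\zeta_2\|\le\frac12\|\zeta_1-\zeta_2\|$. Thus $\zeta_1=\zeta_2$, and $z_1=z_2$ because $v(\cdot,s,t)$ is univalent.
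\end{proof}

\begin{rem}
The growth of $f$ near the boundary can be read off from \eqref{global}. Let $r$ decrease to $\|z\|$, and use $\|e^{TA}\|\le C(1+T)^{n-1}e^{k_+(A)T}$ and $w(s+T)\le(1+T)^dw(s)$. This gives
\[
\|e^{-sA}f(z,s)\|\le\frac{C'w(s)}{(1-\|z\|)^{2k_+(A)/m}}\Bigl(1+\log\frac1{1-\|z\|}\Bigr)^{n-1+d}.
\]
The corresponding estimate in \cite[Theorem 2.8]{V} has $(1-\|z\|)^{-\epsilon}$ in place of the logarithmic factor.
\end{rem}

\begin{rem}\label{sharp}
The hypothesis in the last assertion of Theorem \ref{main} cannot be weakened (cf.\ \cite[Remark 2.12]{V} and the examples in \cite{A1}). If $A$ has a real resonance, there are $k\ge2$, $\theta\in\mathbb R$ and a nonzero linear functional $\ell$ on $\Pk$ with $\ell\circ B_k=i\theta\ell$. Choose $Q\in\Pk$ with $\|Q\|\le m$ and $\ell(Q)\ne0$. Then $h(z,t)=Az+e^{i\theta t}Q(z)$ is an infinitesimal generator, and $N_k(t)=e^{i\theta t}Q$. Every solution of \eqref{ode} satisfies $\ell(F_k(t))=e^{i\theta t}\bigl(\ell(F_k(0))+t\,\ell(Q)\bigr)$, so no solution of \eqref{pde} is bounded.

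In \cite{V} the hypothesis is stated as nonresonance of $A+\bar A$, and the proof there takes this to mean that no $B_k$ has an eigenvalue on the imaginary axis. That is exactly our hypothesis. For triangular $A$ it is the same as nonresonance of the eigenvalues of the matrix $A+\bar A$. In general it has to be read as nonresonance of the numbers $\lambda_j+\bar\lambda_j$: a real normal matrix $A$ with eigenvalues $1\pm i$, $2\pm i$ has a real resonance, although the matrix $A+\bar A=2A$ is nonresonant.
\end{rem}

\end{document}
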